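\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dom}{dom}
\def\cX{{\cal X}} \def\cY{{\cal Y}} \def\cL{{\cal L}} \def\cC{{\cal C}}
\def\xs{x^\star} \def\ys{y^\star}
\def\ip#1#2{\langle #1,\,#2\rangle}

\begin{document}
\title{Acceleration of the Arrow--Hurwicz Method for Saddle Point Problems with One Strongly Convex Block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Arrow--Hurwicz method, that is, the primal-dual hybrid gradient method without extrapolation, for convex-concave saddle point problems with a bilinear coupling $\ip{Kx}{y}$ and one strongly convex block. Chambolle and Pock observed in 2011 that with suitably varying step sizes this method appears to converge at the accelerated rate $O(1/N^2)$, and they left the observation unexplained. For their step-size rule, we prove this rate whenever the constant product $q=\tau_k\sigma_k\|K\|^2$ is less than $2$. The rate holds for the squared error of the last primal iterate and for the ergodic primal-dual gap, and it requires neither smoothness nor bounded domains. The constant $2$ cannot be increased: for every $q>2$, the worst-case squared error on problems with a bounded dual domain is of exact order $1/N$, even if the strongly convex block is quadratic.
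\end{abstract}

\medskip
{\small
\begin{center}
\parbox{0.95\hsize}{{\bf Keywords.}\; Saddle point problems, Arrow--Hurwicz method, primal-dual hybrid gradient method, acceleration, strongly convex.}
\end{center}
\begin{center}
\parbox{0.95\hsize}{{\bf AMS subject classifications.}\; 90C25, 90C47, 65K05}
\end{center}}

\section{Introduction}

Let $\cX$ and $\cY$ be real Hilbert spaces, let $f:\cX\to(-\infty,+\infty]$ and $g:\cY\to(-\infty,+\infty]$ be closed proper convex functions, and let $K:\cX\to\cY$ be a nonzero bounded linear operator. We study the saddle point problem
\begin{equation}\label{P}
\min_{x\in\cX}\ \max_{y\in\cY}\ \Bigl\{\cL(x,y):=f(x)+\ip{Kx}{y}-g(y)\Bigr\}
\end{equation}
in which one block is strongly convex, that is, $f-\frac{\mu}{2}\|\cdot\|^2$ is convex for some $\mu>0$.

Given step sizes $\sigma_k,\tau_k>0$, the Arrow--Hurwicz method \cite{AHU} in proximal form makes one Gauss--Seidel sweep over the two blocks in each iteration:
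\begin{equation}\label{AH}
\left\{
\begin{array}{l}
\displaystyle y^{k+1}:=\argmin_{y\in\cY}\Bigl\{g(y)-\ip{Kx^k}{y}+\frac{1}{2\sigma_k}\|y-y^k\|^2\Bigr\},\\[10pt]
\displaystyle x^{k+1}:=\argmin_{x\in\cX}\Bigl\{f(x)+\ip{Kx}{y^{k+1}}+\frac{1}{2\tau_k}\|x-x^k\|^2\Bigr\}.
\end{array}\right.
\end{equation}
Zhu and Chan \cite{ZC} found that \eqref{AH} is very fast in image restoration when $\sigma_k$ grows linearly and $\tau_k$ decays like $1/k$. Chambolle and Pock \cite{CP11} replaced $x^k$ in the coupling term by an extrapolated point $x^k+\theta_{k-1}(x^k-x^{k-1})$. For this modified method, with $0<\gamma\le\mu$, $\tau_0\sigma_0\|K\|^2\le1$ and
\begin{equation}\label{CPrule}
\theta_k=(1+2\gamma\tau_k)^{-1/2},\qquad \tau_{k+1}=\theta_k\tau_k,\qquad \sigma_{k+1}=\sigma_k/\theta_k ,
\end{equation}
they proved that $\|x^N-\xs\|^2=O(1/N^2)$, where $\xs$ is the primal solution. Ergodic gap estimates of the same order are given in \cite{CP16}, and this order is optimal for first-order methods \cite{OX}. In the denoising experiments of \cite{CP11}, however, the fastest methods were those without extrapolation, namely \eqref{AH} with the step sizes of \cite{ZC} or with step sizes updated by \eqref{CPrule}. The authors pointed out that they had no theoretical explanation for this.

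As far as we know, no accelerated rate has been proved for \eqref{AH}. Esser, Zhang and Chan \cite{EZC} obtained convergence for total variation denoising under step-size restrictions. Bonettini and Ruggiero \cite{BR} obtained convergence for a class of step sizes that includes those of \cite{ZC}, by viewing \eqref{AH} as an $\epsilon$-subgradient method. He, You and Yuan \cite{HYY} proved an ergodic $O(1/N)$ rate with constant step sizes under a condition of the form
\[
\sigma\|K\|^2\le {\rm const}\cdot\mu ,
\]
which excludes the growing dual steps used for acceleration. Without strong convexity, the iterates need not converge \cite{HXY}, although Nan et al.\ \cite{Nan25,Nan26} recently proved an ergodic $O(1/N)$ rate for matrix games. The convergence results of \cite{BUG,Upa} allow a constant extrapolation parameter $\theta<1$. For small $\theta$, the condition in \cite{Upa} is
\[
\tau\sigma\|K\|^2<\frac{4\theta(2-\theta)}{1-2\theta+9\theta^2-4\theta^3},
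\]
and it admits no step size at $\theta=0$.

Our aim is to decide when \eqref{AH} is accelerated. The rule \eqref{CPrule} keeps $q:=\tau_k\sigma_k\|K\|^2$ constant, and we show that the answer depends on this number. For $q<2$, the method has the rate $O(1/N^2)$ on every problem \eqref{P} with a saddle point (Theorem \ref{thm:main}). This range is twice as large as the one in \cite{CP11} for the extrapolated method. For $q>2$, acceleration fails in the worst case (Theorem \ref{thm:lower}).

The approach has parallels with the analysis of the $3$-block ADMM by Li, Sun and Toh \cite{LST}. They control the error of a Gauss--Seidel sweep by testing the optimality conditions of consecutive iterations against each other, as in the classical $2$-block theory \cite{FG}, and by charging what remains to the single strongly convex block. Both steps have analogues here. After rescaling the primal error as in \cite{CP11}, we charge the term caused by the changing step sizes to the strong convexity of $f$. We then test the optimality condition of each iteration against all other iterates, earlier and later, with summable weights. Weights of this kind are known in control theory as Zames--Falb multipliers \cite{WB,ZF}, and they were brought to optimization in \cite{LRP}. The lower bound uses a cycle on roots of unity that is held in place by a polytope, a device related to the one used for the heavy-ball method in \cite{GTD}.

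A motivating example is the discrete denoising model of Rudin, Osher and Fatemi \cite{ROF},
\begin{equation}\label{rof}
\min_x\ \Bigl\{\frac{\mu}{2}\|x-b\|^2+\sum_{i}\|(Kx)_i\|\Bigr\},
\end{equation}
where $b$ is a noisy image and $(Kx)_i\in\mathbb R^2$ is the discrete gradient at pixel $i$. This is problem \eqref{P} with $g$ the indicator function of a product of unit discs, so only the first block is strongly convex. Theorem \ref{thm:main} shows that \eqref{AH} solves \eqref{rof} with a duality gap of order $1/N^2$.

Section 2 states the method and proves the two theorems. Section 3 discusses what remains open.

\medskip
{\bf Notation.}
\begin{itemize}
\item We write $\dom f$ for the effective domain of $f$, $\partial f$ for its subdifferential and $K^*$ for the adjoint of $K$. The space $\cX\times\cY$ has the norm $\|(x,y)\|^2=\|x\|^2+\|y\|^2$.
\item Fourier transforms take values in the complexified space, whose inner product is linear in the first argument.
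\item Inequalities between real vectors are understood componentwise.
\end{itemize}

\section{An Accelerated Arrow--Hurwicz Method}

We analyze the following method.

\bigskip
\centerline{\fbox{\parbox{0.96\textwidth}{
{\bf Algorithm AH: The Arrow--Hurwicz method with varying step sizes for problem \eqref{P}.}\\
Fix $s>0$ and positive numbers $\tau_k$, $k\ge0$, and put $\sigma_k:=s^2/\tau_k$. Take any $(x^0,y^0)\in\cX\times\cY$. For $k=0,1,\ldots$, do the following.
\begin{description}
\item[Step 1.] Compute $y^{k+1}$ and then $x^{k+1}$ by \eqref{AH}.
\item[Step 2.] With $N:=k+1$ and $\Omega_N:=\sigma_1+\cdots+\sigma_N$, form the averages
\[
\bar x^N:=\frac1{\Omega_N}\sum_{l=1}^N\sigma_lx^l,\qquad \bar y^N:=\frac1{\Omega_N}\sum_{l=1}^N\sigma_ly^l .
\]
\end{description}}}}
\medskip

The analysis rests on three assumptions.

\begin{assumption}\label{A1}
The function $f-\frac\mu2\|\cdot\|^2$ is convex, where $\mu>0$.
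\end{assumption}

\begin{assumption}\label{A2}
There is a saddle point $(\xs,\ys)$, that is, $-K^*\ys\in\partial f(\xs)$ and $K\xs\in\partial g(\ys)$.
\end{assumption}

\begin{assumption}\label{A3}
There is $\gamma\in(0,\mu]$ such that $\gamma\tau_0\le1$ and
\[
\gamma-\frac{\gamma^2\tau_k}{2}\ \le\ \gamma_k:=\frac1{\tau_{k+1}}-\frac1{\tau_k}\ \le\ \gamma,\qquad k\ge0 .
\]
\end{assumption}

If $\gamma\tau_0\le1$, Assumption \ref{A3} holds for the linear rule $1/\tau_{k+1}=1/\tau_k+\gamma$. It also holds for the rule \eqref{CPrule}, because $1+a-a^2/2\le\sqrt{1+2a}\le1+a$ for $a\ge0$. With a larger $\tau_0$, both rules satisfy it after finitely many iterations.

Define
\begin{align*}
\Phi(x)&:=f(x)-f(\xs)+\ip{K^*\ys}{x-\xs}-\frac\gamma2\|x-\xs\|^2,\\
\Psi(y)&:=g(y)-g(\ys)-\ip{K\xs}{y-\ys}.
\end{align*}
Both functions are convex and nonnegative, and $\Phi(\xs)=\Psi(\ys)=0$. For $\Phi$ this uses $\gamma\le\mu$. For $x\in\dom f$ and $y\in\dom g$ we have
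\begin{equation}\label{Lid}
\cL(x,y)-\cL(\xs,\ys)=\Phi(x)+\frac\gamma2\|x-\xs\|^2+\ip{K(x-\xs)}{y-\ys}-\Psi(y).
\end{equation}
We also use the following quantities, where the last four lines are defined for $k\ge1$:
\begin{equation}\label{notation}
\left\{
\begin{array}{l}
B:=sK,\qquad q:=\|B\|^2=\tau_k\sigma_k\|K\|^2,\qquad \lambda_k:=s/\tau_k=\sigma_k/s,\\[5pt]
X^k:=\lambda_k(x^k-\xs),\qquad Y^k:=y^k-\ys,\qquad w^k:=(X^k,Y^k),\\[5pt]
R^2:=\|w^0\|^2=(\sigma_0/\tau_0)\|x^0-\xs\|^2+\|y^0-\ys\|^2,\\[5pt]
\xi^k:=(x^{k-1}-x^k)/\tau_{k-1}-K^*Y^k-\gamma(x^k-\xs),\\[5pt]
\eta^k:=(y^{k-1}-y^k)/\sigma_{k-1}+K(x^{k-1}-\xs),\\[5pt]
a_k:=\ip{\xi^k}{x^k-\xs},\qquad b_k:=\ip{\eta^k}{y^k-\ys},\\[5pt]
p^k:=(s\xi^k,\sigma_{k-1}\eta^k),\qquad \varepsilon_k:=(\gamma-\gamma_{k-1})\tau_k .
\end{array}\right.
\end{equation}
Finally, let $A(X,Y):=(X+B^*Y,\,Y)$, so that $A^*(X,Y)=(X,\,BX+Y)$.

Five lemmas precede the main theorem. The first shows that, in the rescaled variables, the linear part of the method does not depend on $k$, up to a summable perturbation.

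\begin{lemma}\label{lem:rec}
Under Assumptions \ref{A1}--\ref{A3}, for all $k\ge1$ and $N\ge1$ we have
\begin{gather}
\frac{s\gamma}2\le\lambda_k-\lambda_{k-1}\le s\gamma\le\lambda_0,\qquad
0\le\lambda_k\varepsilon_k\le\lambda_k-\lambda_{k-1},\qquad
\sum_{l\ge1}\varepsilon_l\le\gamma\tau_0,\label{steps}\\
\Omega_N\ge N\sigma_0+\frac{\gamma s^2N^2}{4}\ge\frac{N\sigma_N}4 .\label{Omega}
\end{gather}
Moreover, $\xi^k\in\partial\Phi(x^k)$, $\eta^k\in\partial\Psi(y^k)$ and
\begin{equation}\label{rec2}
s\xi^k=X^{k-1}-(1+\varepsilon_k)X^k-B^*Y^k,\qquad
\sigma_{k-1}\eta^k=Y^{k-1}-Y^k+BX^{k-1}.
\end{equation}
Equivalently,
\begin{equation}\label{rec}
Aw^k-A^*w^{k-1}+p^k+\varepsilon_k(X^k,0)=0 .
\end{equation}
In particular, $a_k\ge\Phi(x^k)\ge0$, $b_k\ge\Psi(y^k)\ge0$ and $\ip{p^k}{w^k}=\sigma_ka_k+\sigma_{k-1}b_k\ge0$.
\end{lemma}

\noindent{\bf Proof}. If $\gamma\tau_k\le1$, then $\gamma_k\ge\gamma/2$ and so $\tau_{k+1}<\tau_k$. By induction, $\gamma/2\le\gamma_k\le\gamma$ for all $k$. Since $\lambda_k-\lambda_{k-1}=s\gamma_{k-1}$, $s\gamma=\gamma\tau_0\lambda_0$ and $\lambda_k\varepsilon_k=s(\gamma-\gamma_{k-1})$, the first two claims in \eqref{steps} follow. The third follows from
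\[
\varepsilon_k\le\frac{\gamma^2}2\tau_{k-1}\tau_k=\frac{\gamma^2}{2\gamma_{k-1}}(\tau_{k-1}-\tau_k)\le\gamma(\tau_{k-1}-\tau_k).
\]
The bounds $\sigma_0+\gamma s^2k/2\le\sigma_k\le\sigma_0+\gamma s^2k$ give \eqref{Omega}.

The two inclusions are the optimality conditions of the subproblems in \eqref{AH}. The second identity in \eqref{rec2} holds because $\sigma_{k-1}K(x^{k-1}-\xs)=BX^{k-1}$. For the first, note that
\[
s\xi^k=X^{k-1}-(\lambda_{k-1}+s\gamma)(x^k-\xs)-B^*Y^k
\quad\hbox{and}\quad \lambda_{k-1}+s\gamma=(1+\varepsilon_k)\lambda_k .
\]
The last assertions follow from the subgradient inequality at $\xs$ and at $\ys$. \hfill$\Box$

\medskip
Next we construct the weights with which different iterations will be compared.

\begin{lemma}\label{lem:h}
Let $0<q<2$. There are numbers $\delta\in(0,1]$, $c_0>0$ and $h_j\ge0$ $(j\in\mathbb Z)$, depending only on $q$, such that
\[
\sum_jh_j=1-\delta,\qquad m:=\sum_j|j|h_j<\infty,
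\]
and such that the function $\chi(t):=\sin t-\sum_jh_j\sin((2j+1)t)$ is nonnegative on $[0,\pi]$ and satisfies
\begin{equation}\label{chi}
\chi(t)(2\sin t-\sqrt q)\ \ge\
\begin{cases}0,&t\in[0,\pi],\\ c_0,&t\in[\pi/3,2\pi/3].\end{cases}
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Let $\chi_0$ be the odd $2\pi$-periodic function that equals $\max(-\cos2t,0)$ on $[0,\pi]$. Its sine coefficients $\beta_n$ vanish for even $n$. For odd $n$, the substitution $t=\pi/2+u$ gives
\[
\beta_n=\frac2\pi\sin\frac{n\pi}2\int_{-\pi/4}^{\pi/4}\cos2u\cos nu\,du
=\frac8\pi\,\frac{\sin(n\pi/2)\cos(n\pi/4)}{4-n^2}.
\]
Hence $\beta_1>0$ and $|\beta_n|/\beta_1=3/(n^2-4)$ for odd $n\ge3$. These ratios sum to one, since
\[
\sum_{n\ge3\ {\rm odd}}\frac3{n^2-4}=\frac34\sum_{n\ge3\ {\rm odd}}\Bigl(\frac1{n-2}-\frac1{n+2}\Bigr)=1 .
\]
Define $t_0\in(0,\pi/4)$ by $2\sin(\pi/4-t_0)=\sqrt q$, and put
\[
\chi(t):=\frac1{2\beta_1\sin t_0}\int_{t-t_0}^{t+t_0}\chi_0(u)\,du=\sin t+\sum_{n\ge3\ {\rm odd}}c_n\sin nt,
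\qquad c_n:=\frac{\beta_n}{\beta_1}\,\frac{\sin nt_0}{n\sin t_0}.
\]
Because $|\sin nt_0|<n\sin t_0$ for $n\ge2$, we have $\delta:=1-\sum_{n\ge 3}|c_n|>0$. Also $c_n=O(n^{-3})$. Set $h_0=h_{-1}=0$ and
\[
h_j:=\max(-c_{2j+1},0),\qquad h_{-j-1}:=\max(c_{2j+1},0),\qquad j\ge1 .
\]
Then $\chi$ has the stated form, $\sum_jh_j=1-\delta$ and $m<\infty$.

On $[-\pi/4,5\pi/4]$, the function $\chi_0$ is positive on $(\pi/4,3\pi/4)$ and zero elsewhere. So on $[0,\pi]$, the function $\chi$ is positive on $(\pi/4-t_0,3\pi/4+t_0)$ and zero elsewhere. On this open interval $2\sin t>\sqrt q$. Now \eqref{chi} follows by continuity. \hfill$\Box$

\medskip
These weights involve iterates arbitrarily far in the future. To work with only $N$ iterations, we continue a finite sequence in a particular way. Put $P_{kl}:=h_{l-k}$ and $(Pv)^k:=\sum_{l\in\mathbb Z}P_{kl}v^l$. Fix $N\ge1$, and let $I:=\{1,\ldots,N\}$ and $O:=\{N+1,N+2,\ldots\}$. For vectors $v^1,\ldots,v^N$ in a Hilbert space, let $\tilde v$ be the summable sequence with
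\begin{equation}\label{ext}
\tilde v^k=0\ \ (k\le0),\qquad \tilde v^k=v^k\ \ (k\in I),\qquad \tilde v^k=(P\tilde v)^k\ \ (k\in O).
\end{equation}
Since $P$ has norm at most $1-\delta$ on $\ell^1$, this sequence exists and is unique. It is given by $\tilde v_O=\sum_{n\ge0}P_{OO}^nP_{OI}v_I$. Consequently,
\begin{equation}\label{H}
(P\tilde v)^k=\sum_{l=1}^NH_{kl}v^l\quad(k\in I),\qquad\hbox{where}\quad H:=P_{II}+P_{IO}\sum_{n\ge0}P_{OO}^nP_{OI}.
\end{equation}
The $N\times N$ matrix $H$ has nonnegative entries.

\begin{lemma}\label{lem:H}
Let $\rho\in[0,1]$, and let $\omega=(\omega_k)_{k\ge1}$ be a positive sequence. If $\sum_{l\ge1}P_{kl}\omega_l\le\rho\omega_k$ for all $k\ge1$, then $H\omega_I\le\rho\omega_I$. The same holds with $P$ and $H$ replaced by their transposes. In particular, all row and column sums of $H$ are at most $1-\delta$. Moreover, $\sup_k\|\tilde v^k\|\le\max_{k\in I}\|v^k\|$.
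\end{lemma}

\noindent{\bf Proof}. We have $P_{OI}\omega_I+P_{OO}\omega_O\le\omega_O$. Induction over the partial sums gives
\begin{equation}\label{super}
\sum_{n\ge0}P_{OO}^nP_{OI}\omega_I\le\omega_O .
\end{equation}
Therefore $H\omega_I\le P_{II}\omega_I+P_{IO}\omega_O\le\rho\omega_I$. The transpose of $H$ is given by formula \eqref{H} with $P$ transposed, which proves the second claim. The choice $\omega_k\equiv1$, $\rho=1-\delta$ gives the bounds on the row and column sums. With this choice, \eqref{super} gives the bound on $\tilde v$. \hfill$\Box$

\medskip
In the next two lemmas, $\tilde w$ is the extension \eqref{ext} of $w^1,\ldots,w^N$, and
\begin{equation}\label{u}
u:=\tilde w-P\tilde w,\qquad M_N:=\max_{1\le k\le N}\|w^k\| .
\end{equation}
The sequence $u$ depends on $N$. It satisfies $u^k=0$ for $k>N$, $u^k=w^k-\sum_lH_{kl}w^l$ for $k\in I$, and $\|u^k\|\le2M_N$ for all $k\in\mathbb Z$. We shall take the inner product of \eqref{rec} with $u^k$. The subgradient terms are treated first.

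\begin{lemma}\label{lem:p}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, $q<2$ and $m\gamma\tau_0\le\delta/2$. Then, for every $N\ge1$,
\begin{equation}\label{pu}
\sum_{k=1}^N\ip{p^k}{u^k}\ \ge\ \frac\delta2\sum_{k=1}^N\ip{p^k}{w^k}.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Put $\rho:=1-\delta/2$. By \eqref{steps}, $|\lambda_k-\lambda_l|\le\gamma\tau_0\lambda_0|k-l|$. Hence, for $k\ge1$,
\[
\sum_{l\ge1}P_{kl}\lambda_l\le(1-\delta)\lambda_k+m\gamma\tau_0\lambda_0\le\rho\lambda_k .
\]
In the same way, $\sum_{k\ge1}P_{kl}\sigma_{k-1}\le\rho\sigma_{l-1}$ for $l\ge1$. From now on all indices run over $I$. Lemma \ref{lem:H} yields
\begin{equation}\label{Hw}
\sum_lH_{kl}\lambda_l\le\rho\lambda_k,\qquad \sum_kH_{kl}\sigma_{k-1}\le\rho\sigma_{l-1},\qquad
\sum_lH_{kl}\le\rho,\qquad\sum_kH_{kl}\le\rho .
\end{equation}
Write $\Phi_k:=\Phi(x^k)$ and $\Psi_k:=\Psi(y^k)$. We use $\ip{\xi^k}{x^k-x^l}\ge\Phi_k-\Phi_l$, $a_k\ge\Phi_k$ and the first inequality in \eqref{Hw} to obtain
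\begin{align*}
\Bigl\langle\xi^k,\,X^k-\sum_lH_{kl}X^l\Bigr\rangle
&=\sum_lH_{kl}\lambda_l\ip{\xi^k}{x^k-x^l}+\Bigl(\rho\lambda_k-\sum_lH_{kl}\lambda_l\Bigr)a_k+\frac\delta2\lambda_ka_k\\
&\ge\rho\lambda_k\Phi_k-\sum_lH_{kl}\lambda_l\Phi_l+\frac\delta2\lambda_ka_k .
\end{align*}
Multiply by $s$ and sum over $k$. By the fourth inequality in \eqref{Hw}, each $\Phi_l$ has a nonnegative coefficient in the sum. So the sum is at least $\frac\delta2\sum_k\sigma_ka_k$.

Similarly, the third inequality in \eqref{Hw} gives
\begin{align*}
\Bigl\langle\eta^k,\,Y^k-\sum_lH_{kl}Y^l\Bigr\rangle
&=\sum_lH_{kl}\ip{\eta^k}{y^k-y^l}+\Bigl(\rho-\sum_lH_{kl}\Bigr)b_k+\frac\delta2b_k\\
&\ge\rho\Psi_k-\sum_lH_{kl}\Psi_l+\frac\delta2b_k .
\end{align*}
Multiply by $\sigma_{k-1}$ and sum over $k$. By the second inequality in \eqref{Hw}, the sum is at least $\frac\delta2\sum_k\sigma_{k-1}b_k$. Adding the two estimates proves \eqref{pu}. \hfill$\Box$

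\medskip
The remaining terms, which contain the Gauss--Seidel error, give the quadratic form
\[
Q_N:=\ip{Aw^1}{u^1}+\sum_{k=2}^N\ip{Aw^k-A^*w^{k-1}}{u^k}.
\]

\begin{lemma}\label{lem:Q}
Let $q<2$, and let $w^1,\ldots,w^N\in\cX\times\cY$ be arbitrary. Then $Q_N\ge0$. Moreover, there is $\kappa>0$, depending only on $q$, such that
\begin{equation}\label{coer}
Q_N\ge\kappa M_N^2\qquad\hbox{whenever}\quad\|w^N\|=M_N .
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Since $\tilde w^k=0$ for $k\le0$ and $u^k=0$ for $k>N$, we have
\[
Q_N=\sum_{k\in\mathbb Z}\ip{A\tilde w^k-A^*\tilde w^{k-1}}{u^k}.
\]
For $t\in[0,\pi]$, let $\hat w(t):=\sum_k\tilde w^ke^{-2ikt}$ and $\hat h(t):=\sum_jh_je^{2ijt}$. The corresponding transform of $u$ is $\hat u=(1-\hat h)\hat w$. By Parseval's identity, with both arguments multiplied by $e^{it}$,
\[
Q_N=\frac1\pi\int_0^\pi{\rm Re}\,\bigl\langle(e^{it}A-e^{-it}A^*)\hat w,\ e^{it}(1-\hat h)\hat w\bigr\rangle\,dt .
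\]
Now $\ip{(e^{it}A-e^{-it}A^*)\hat w}{\hat w}=2i\,{\rm Im}(e^{it}\ip{A\hat w}{\hat w})$ and ${\rm Im}(e^{it}(1-\hat h))=\chi(t)$. So the integrand equals $2\chi(t)\,{\rm Im}(e^{it}\ip{A\hat w}{\hat w})$. Writing $\hat w=(\hat X,\hat Y)$, we have
\[
\ip{A\hat w}{\hat w}=\|\hat w\|^2+\ip{B^*\hat Y}{\hat X},\qquad |\ip{B^*\hat Y}{\hat X}|\le\frac{\sqrt q}2\|\hat w\|^2 .
\]
From $\chi\ge0$, \eqref{chi} and $|1-\hat h|\le2$ we conclude that
\begin{equation}\label{band}
Q_N\ge\frac1\pi\int_0^\pi\chi(t)(2\sin t-\sqrt q)\|\hat w\|^2dt\ge\frac{c_0}{4\pi}\int_{\pi/3}^{2\pi/3}\|\hat u\|^2dt\ge0 .
\end{equation}

This controls only one band of frequencies. To prove \eqref{coer}, we use the fact that $u$ vanishes after time $N$. Put $U(z):=\sum_{j\ge0}u^{N-j}z^j$ for $|z|=1$, so that $U(e^{2it})=e^{2iNt}\hat u(t)$. Let $\Gamma:=\{e^{i\omega}:|\omega|\le3\pi/4\}$. Choose a smooth function $\psi$ on the unit circle, supported in $\Gamma$, with $0\le\psi\le1$ and $\psi(e^{i\omega})=1$ for $|\omega|\le2\pi/3$.

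The complement of $\Gamma$ in $\mathbb C$ is connected. By Runge's theorem, there is a polynomial $r$ with $|1/z-r(z)|\le1/2$ on $\Gamma$. Then $\varphi(z):=1-zr(z)$ satisfies $\varphi(0)=1$ and $|\varphi|\le1/2$ on $\Gamma$. The $C^1$ norm of $\psi\varphi^n$ on the circle is $O(n2^{-n})$, and hence so is the sum of the absolute values of its Fourier coefficients. Fix $n$, depending only on $\delta$, such that this sum is at most $\delta/4$.

Both $U$ and $\varphi^n$ contain only nonnegative powers of $z$. Therefore, with integrals taken with respect to normalized arc length,
\[
u^N=\int\varphi^nU=\int\psi\varphi^nU+\int(1-\psi)\varphi^nU .
\]
The first term on the right has norm at most $\frac\delta4\sup_k\|u^k\|\le\frac\delta2M_N$. The second involves only the points $z=e^{2it}$ with $t\in[\pi/3,2\pi/3]$. By the Cauchy--Schwarz inequality and \eqref{band}, its norm is at most $C_0\sqrt{Q_N}$, where $C_0>0$ depends only on $q$. If $\|w^N\|=M_N$, then Lemma \ref{lem:H} gives
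\[
\|u^N\|\ge M_N-(1-\delta)M_N=\delta M_N .
\]
Hence $\frac\delta2M_N\le C_0\sqrt{Q_N}$, which is \eqref{coer} with $\kappa:=\delta^2/(4C_0^2)$. \hfill$\Box$

\medskip
We can now establish the accelerated rate.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{A1}--\ref{A3} hold and that $q=\tau_k\sigma_k\|K\|^2<2$. There is a constant $C$, depending only on $q$, such that for every $N\ge1$ the iterates of Algorithm AH satisfy
\begin{equation}\label{last}
\|x^N-\xs\|^2\le\frac{CR^2}{\gamma^2s^2N^2},\qquad\|y^N-\ys\|\le CR,
\end{equation}
and, for all $x\in\dom f$ and $y\in\dom g$,
\begin{equation}\label{gap}
\cL(\bar x^N,y)-\cL(x,\bar y^N)\le\frac{CR\,(R+\|y-\ys\|)}{\gamma s^2N^2},
\end{equation}
where $R$ is defined in \eqref{notation}.
\end{theorem}

\noindent{\bf Proof}. We first show that, for a constant $C_1$ depending only on $q$,
\begin{equation}\label{MS}
M:=\sup_{k\ge0}\|w^k\|\le C_1R,\qquad S:=\sum_{k\ge1}(\sigma_ka_k+\sigma_{k-1}b_k)\le C_1R^2 .
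\end{equation}

Let $\epsilon_*:=\min\{\delta/(2m+2),\,\kappa/4\}$, and suppose for the moment that $\gamma\tau_0\le\epsilon_*$. Take the inner product of \eqref{rec} with $u^k$ and sum over $k=1,\ldots,N$. By Lemma \ref{lem:p}, \eqref{steps} and the bounds $\|u^k\|\le2M_N$ and $\|A\|\le3$,
\begin{equation}\label{master}
Q_N+\frac\delta2\sum_{k=1}^N\ip{p^k}{w^k}
\le\ip{A^*w^0}{u^1}-\sum_{k=1}^N\varepsilon_k\ip{(X^k,0)}{u^k}
\le6RM_N+\frac\kappa2M_N^2 .
\end{equation}
If $\|w^N\|=M_N$, then \eqref{coer} and \eqref{master} give $M_N\le12R/\kappa$. For any $N$, there is $N'\le N$ with $\|w^{N'}\|=M_{N'}=M_N$. So $M_N\le12R/\kappa$ for all $N$. Since $Q_N\ge0$, inequality \eqref{master} now gives $S\le288R^2/(\delta\kappa)$. This proves \eqref{MS} when $\gamma\tau_0\le\epsilon_*$.

In general, put $k_0:=\lceil2/\epsilon_*\rceil$. Then $\gamma\tau_{k_0}\le2/k_0\le\epsilon_*$. The iterates from $k_0$ onward form a run of Algorithm AH to which the preceding paragraph applies, with $\|w^{k_0}\|$ in place of $R$. It remains to bound the first $k_0$ iterations. Take the inner products of the identities \eqref{rec2} with $X^k$ and $Y^k$, respectively. Since $a_k,b_k,\varepsilon_k\ge0$, we get
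\[
\|Y^k\|\le\|Y^{k-1}\|+\sqrt2\|X^{k-1}\|,\qquad\|X^k\|\le\|X^{k-1}\|+\sqrt2\|Y^k\| .
\]
Hence $\|w^k\|\le4\|w^{k-1}\|$. Also, \eqref{rec} gives $\ip{p^k}{w^k}\le3(\|w^{k-1}\|+\|w^k\|)\|w^k\|$. As $k_0$ depends only on $q$, \eqref{MS} holds in all cases. Together with $\lambda_N\ge s\gamma N/2$, it implies \eqref{last}.

We turn to \eqref{gap}, and estimate $\cL(\bar x^N,y)-\cL(\xs,\ys)$ first. By convexity, $\Phi(\bar x^N)\le S/\Omega_N$. Since $\Omega_N(\bar x^N-\xs)=s\sum_{k=1}^NX^k$, inequality \eqref{Omega} gives
\[
\frac\gamma2\|\bar x^N-\xs\|^2\le\frac{\gamma s^2N^2M^2}{2\Omega_N^2}\le\frac{2M^2}{\Omega_N}.
\]
The subgradient inequality and $\Psi\ge0$ give $\Psi(y)\ge\ip{\eta^{k+1}}{y-\ys}-b_{k+1}$. Multiply this by $\sigma_k$ and sum over $k=1,\ldots,N$. By \eqref{rec2},
\[
\sum_{k=1}^N\sigma_k\eta^{k+1}=Y^1-Y^{N+1}+\Omega_NK(\bar x^N-\xs),
\]
and therefore
\[
\Omega_N\bigl(\ip{K(\bar x^N-\xs)}{y-\ys}-\Psi(y)\bigr)\le S+2M\|y-\ys\| .
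\]
Inserting these three bounds in \eqref{Lid}, we obtain
\begin{equation}\label{primal}
\cL(\bar x^N,y)-\cL(\xs,\ys)\le\frac{2S+2M^2+2M\|y-\ys\|}{\Omega_N}.
\end{equation}

Next we estimate $\cL(\xs,\ys)-\cL(x,\bar y^N)$. By convexity and $\sigma_k\le2\sigma_{k-1}$, we have $\Psi(\bar y^N)\le2S/\Omega_N$. Multiply the inequality $\Phi(x)\ge\ip{\xi^k}{x-\xs}-a_k$ by $\sigma_k$ and sum over $k=1,\ldots,N$. This gives
\[
\Omega_N\bigl(\Phi(x)+\ip{K(x-\xs)}{\bar y^N-\ys}\bigr)\ge\ip{V}{x-\xs}-S,
\qquad V:=\sum_{k=1}^N\sigma_k(\xi^k+K^*Y^k).
\]
By \eqref{rec2} and summation by parts,
\[
V=\lambda_1X^0+\sum_{k=1}^{N-1}(\lambda_{k+1}-\lambda_k)X^k-\lambda_NX^N-\sum_{k=1}^N\lambda_k\varepsilon_kX^k .
\]
So \eqref{steps} gives $\|V\|\le3\lambda_NM$, and \eqref{Omega} gives $\|V\|/\Omega_N\le12M/(sN)$. By \eqref{Lid},
\begin{equation}\label{dual}
\cL(\xs,\ys)-\cL(x,\bar y^N)\le\frac{3S}{\Omega_N}+\frac{12M}{sN}\|x-\xs\|-\frac\gamma2\|x-\xs\|^2
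\le\frac{3S}{\Omega_N}+\frac{72M^2}{\gamma s^2N^2}.
\end{equation}
Adding \eqref{primal} and \eqref{dual}, and using \eqref{MS} and $\Omega_N\ge\gamma s^2N^2/4$, we get \eqref{gap}. \hfill$\Box$

\begin{remark}
By \eqref{dual}, the dual objective $\inf_x\cL(x,\bar y^N)$ converges to its optimal value at the rate $O(1/N^2)$, with no boundedness assumption. If $\dom g$ is bounded, as in \eqref{rof}, then \eqref{gap} gives the same rate for the full duality gap $\sup_y\cL(\bar x^N,y)-\inf_x\cL(x,\bar y^N)$.

The restriction $\gamma\le\mu$ is needed for \eqref{last}. Indeed, for $f=\frac\mu2\|\cdot\|^2$, the component of $x^N$ in $\ker K$ equals that of $x^0$ multiplied by $\prod_{k<N}(1+\mu\tau_k)^{-1}$. For the linear rule, this product is of exact order $N^{-\mu/\gamma}$.
\end{remark}

The second theorem shows that the bound $q<2$ cannot be relaxed to any larger constant. This remains so for problems that, like \eqref{rof}, have a quadratic $f$ and an indicator function $g$ with a bounded domain.

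\begin{theorem}\label{thm:lower}
Let $q>2$. There are constants $c,\epsilon_0,R_0>0$ and a polytope $\cC\subset\mathbb R^5$, depending only on $q$, with the following property. Let $\mu,s>0$, let the step sizes satisfy Assumption \ref{A3} and $\mu\tau_0\le\epsilon_0$, and let $N\ge4/(\gamma\tau_0)$. Take $f=\frac\mu2\|\cdot\|^2$ on $\mathbb R^5$, and let $g$ be the indicator function of $\cC$. Then there are a diagonal matrix $K$ with $s^2\|K\|^2=q$, a saddle point $(\xs,\ys)$, and a starting point with $R=R_0$, for which Algorithm AH gives
\begin{equation}\label{lower}
\min\bigl\{\|x^N-\xs\|^2,\ \|\bar x^N-\xs\|^2\bigr\}\ge\frac{c}{\mu^2s^2N}.
\end{equation}
\end{theorem}

\noindent{\bf Proof}. We begin with a periodic sequence in $\mathbb C^2=\mathbb R^4$, equipped with the real inner product. Since $q>2$, there is an odd integer $\ell\ge3$ such that
\[
t_\pm:=\frac\pi4\pm\frac\pi{4\ell}\qquad\hbox{satisfy}\qquad\nu_\pm:=\frac q{2\sin t_\pm}-2\sin t_\pm>0 .
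\]
For $k\in\mathbb Z$, define $v^k,z^k,Z^k\in\mathbb C^2$ by their two components
\[
v^k_\pm:=\frac{e^{2ikt_\pm}}{\sqrt{\nu_\pm}},\qquad
z^k_\pm:=\frac{-\sqrt q\,v^k_\pm}{1-e^{-2it_\pm}},\qquad
Z^k_\pm:=\frac{z^k_\pm}{1-e^{-2it_\pm}} .
\]
Their norms do not depend on $k$, and
\[
z^k-z^{k-1}=-\sqrt q\,v^k,\qquad Z^k-Z^{k-1}=z^k .
\]
They have period $2\ell$, because $4\ell t_\pm=(\ell\pm1)\pi\in2\pi\mathbb Z$.

Put $n^k:=v^{k-1}+\sqrt q\,z^{k-1}-v^k$. A direct calculation gives $n^k_\pm=ie^{-it_\pm}\nu_\pm v^k_\pm$. Therefore
\begin{equation}\label{corr}
\ip{n^k}{v^{k+j}}=\sin((2j+1)t_+)+\sin((2j+1)t_-)=2\sin\frac{(2j+1)\pi}4\,\cos\frac{(2j+1)\pi}{4\ell}.
\end{equation}
For $j=0$ this equals $\phi_0:=\sqrt2\cos(\pi/(4\ell))>0$. The last sine in \eqref{corr} always has absolute value $1/\sqrt2$. The cosine has absolute value less than $\cos(\pi/(4\ell))$ unless $2j+1\equiv\pm1\pmod{4\ell}$. If $2j+1\equiv-1\pmod{4\ell}$, then \eqref{corr} equals $-\phi_0$. Hence \eqref{corr} is strictly less than $\phi_0$ unless $j$ is a multiple of $2\ell$. So there is $\rho_0\in(0,1]$ with
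\[
\ip{n^k}{v^k}\ge\rho_0,\qquad\ip{n^k}{v^k-v^l}\ge\rho_0\quad\hbox{for } l\not\equiv k\!\!\pmod{2\ell}.
\]
Let $\cC\subset\mathbb R^4\times\mathbb R$ be the convex hull of the origin and the points $(v^l,1)$. Put $\rho_1:=\rho_0/(2\|v^0\|+1)$. Testing against each of the points that generate $\cC$ shows that
\begin{equation}\label{normal}
(n^k+e,\ e')\ \hbox{ is normal to $\cC$ at }(v^k,1)\qquad\hbox{whenever }\|e\|\le\rho_1,\ |e'|\le\rho_1 .
\end{equation}

Now let
\[
\beta:=\sqrt{\rho_1/N},\qquad B:={\rm diag}(\sqrt q\,I_4,\ \beta),\qquad K:=B/s .
\]
Then $s^2\|K\|^2=q$, and $(\xs,\ys)=(0,0)$ is a saddle point. Start from $y^0=(v^0,1)$ and $x^0=(z^0,0)/\lambda_0$, so that $R$ depends only on $q$. In the variables $X^k=\lambda_kx^k$, the iteration \eqref{AH} reads
\begin{equation}\label{quad}
y^k=\Pi_\cC(y^{k-1}+BX^{k-1}),\qquad(1+d_k+\varepsilon_k)X^k=X^{k-1}-By^k ,
\end{equation}
where $\Pi_\cC$ is the projection onto $\cC$ and $d_k:=(\mu-\gamma)\tau_k$. The sequence $d_k$ is nonnegative and nonincreasing. Set
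\[
\epsilon_0:=\frac{\rho_1}{\sqrt q\,(3\|Z^0\|+\|z^0\|)} .
\]

We claim that $y^k=(v^k,1)$ for $0\le k\le N$. Suppose that this holds up to some index $k<N$. Write $X^l=(z^l+e^l,\alpha_l)$, so that $e^0=0$ and $\alpha_0=0$. For $1\le l\le k$, \eqref{quad} gives
\[
(1+d_l+\varepsilon_l)e^l=e^{l-1}-(d_l+\varepsilon_l)z^l,\qquad(1+d_l+\varepsilon_l)\alpha_l=\alpha_{l-1}-\beta .
\]
The second recursion gives $|\beta\alpha_k|\le\beta^2k\le\rho_1$. In terms of $E^l:=e^l+d_lZ^l$, the first recursion becomes
\[
(1+d_l+\varepsilon_l)E^l=\bigl[E^{l-1}-(d_{l-1}-d_l)Z^{l-1}-\varepsilon_lz^l\bigr]+(d_l+\varepsilon_l)\,d_lZ^l .
\]
Thus $E^l$ is a convex combination of the vector in brackets and $d_lZ^l$. By induction on $l$,
\[
\|E^l\|\le(2d_0-d_l)\|Z^0\|+\|z^0\|\sum_{j=1}^l\varepsilon_j .
\]
Since $d_0\le\mu\tau_0$ and $\sum_j\varepsilon_j\le\mu\tau_0$, we get $\sqrt q\,\|e^k\|\le\sqrt q\,\mu\tau_0(3\|Z^0\|+\|z^0\|)\le\rho_1$. Moreover,
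\[
y^k+BX^k=(v^{k+1},1)+(n^{k+1}+\sqrt q\,e^k,\ \beta\alpha_k).
\]
So \eqref{normal} gives $y^{k+1}=(v^{k+1},1)$, and the claim follows.

Finally, consider the fifth coordinate $x^k_5$ of $x^k$. By the claim, $(1+\mu\tau_{k-1})x^k_5=x^{k-1}_5-\tau_{k-1}\beta/s$ for $1\le k\le N$, and $x^0_5=0$. Since $1+\mu\tau_j\ge1+\gamma_j\tau_j=\sigma_{j+1}/\sigma_j$, we have
\[
-x^k_5=\frac\beta{\mu s}\Bigl(1-\prod_{j<k}\frac1{1+\mu\tau_j}\Bigr)\ge\frac\beta{\mu s}\Bigl(1-\frac{\sigma_0}{\sigma_k}\Bigr).
\]
The condition $N\ge4/(\gamma\tau_0)$ and \eqref{Omega} imply $N\sigma_N\ge\Omega_N\ge2N\sigma_0$. Hence both $-x^N_5$ and $-\bar x^N_5$ are at least $\beta/(2\mu s)$. This is \eqref{lower} with $c:=\rho_1/4$. \hfill$\Box$

\begin{remark}\label{rem:upper}
The order $1/N$ in Theorem \ref{thm:lower} is exact. It is attained by the usual energy argument for a bounded dual domain (cf.\ \cite{CP11}), which works for every $q$. Indeed, take the inner product of \eqref{rec} with $2w^k$ and drop nonnegative terms to get
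\[
\|w^k\|^2-\|w^{k-1}\|^2\le-\|X^k-X^{k-1}\|^2-2\ip{X^k-X^{k-1}}{B^*Y^k}\le q\|Y^k\|^2 .
\]
If $\dom g$ has diameter $D$, it follows that
\[
\|x^N-\xs\|^2\le\frac{4(R^2+qD^2N)}{\gamma^2s^2N^2}.
\]
\end{remark}

\begin{remark}
The matrix $K$ in Theorem \ref{thm:lower} depends on $N$, but acceleration also fails on a single problem. For each large $j$, take the problem for $N=2^j$ and scale its polytope and its starting point by $1/j$. This scales the whole trajectory by $1/j$. The direct sum of these problems in $\ell^2$ has $f=\frac\mu2\|\cdot\|^2$, a bounded dual domain and the same value of $q$. Its iterates satisfy $\|x^N-\xs\|^2\ge c'/(N\log^2N)$ for some $c'>0$ and infinitely many $N$.
\end{remark}

\section{Conclusions}

We have shown that one strongly convex block suffices to accelerate the Arrow--Hurwicz method, with no extrapolation or correction step. Under the step-size rule of Chambolle and Pock, the squared error of the last primal iterate and the ergodic primal-dual gap are $O(1/N^2)$ whenever $\tau_k\sigma_k\|K\|^2<2$. For a larger constant product, the worst-case squared error on problems with a bounded dual domain is of exact order $1/N$.

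Some questions remain. We have not decided the boundary case $q=2$. The constant in Theorem \ref{thm:main} is independent of the dimension and of the data, but we have not computed it, so the theorem does not say which of the methods with and without extrapolation is faster on a given problem. Finally, the step sizes tuned for denoising in \cite{ZC} have products $\tau_k\sigma_k\|K\|^2$ that approach a value near $4$, and Theorem \ref{thm:main} does not cover them. Theorem \ref{thm:lower} suggests that a proof of acceleration for such step sizes would have to use more about \eqref{rof} than its quadratic data term and its bounded dual domain.

\begin{thebibliography}{99}
\small

\bibitem{AHU} K.~J. Arrow, L. Hurwicz and H. Uzawa, {\em Studies in Linear and Non-Linear Programming}, Stanford University Press, 1958.

\bibitem{BUG} S. Banert, M. Upadhyaya and P. Giselsson, The Chambolle--Pock method converges weakly with $\theta>1/2$ and $\tau\sigma\|L\|^2<4/(1+2\theta)$, arXiv:2309.03998, 2023.

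\bibitem{BR} S. Bonettini and V. Ruggiero, On the convergence of primal-dual hybrid gradient algorithms for total variation image restoration, {\em J. Math. Imaging Vision}, 44 (2012), 236--253.

\bibitem{CP11} A. Chambolle and T. Pock, A first-order primal-dual algorithm for convex problems with applications to imaging, {\em J. Math. Imaging Vision}, 40 (2011), 120--145.

\bibitem{CP16} A. Chambolle and T. Pock, On the ergodic convergence rates of a first-order primal-dual algorithm, {\em Math. Program.}, 159 (2016), 253--287.

\bibitem{EZC} E. Esser, X. Zhang and T.~F. Chan, A general framework for a class of first order primal-dual algorithms for convex optimization in imaging science, {\em SIAM J. Imaging Sci.}, 3 (2010), 1015--1046.

\bibitem{FG} M. Fortin and R. Glowinski, {\em Augmented Lagrangian Methods}, North-Holland, Amsterdam, 1983.

\bibitem{GTD} B. Goujaud, A. Taylor and A. Dieuleveut, Provable non-accelerations of the heavy-ball method, arXiv:2307.11291, 2023.

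\bibitem{HXY} B. He, S. Xu and X. Yuan, On convergence of the Arrow--Hurwicz method for saddle point problems, {\em J. Math. Imaging Vision}, 64 (2022), 662--671.

\bibitem{HYY} B. He, Y. You and X. Yuan, On the convergence of primal-dual hybrid gradient algorithm, {\em SIAM J. Imaging Sci.}, 7 (2014), 2526--2537.

\bibitem{LRP} L. Lessard, B. Recht and A. Packard, Analysis and design of optimization algorithms via integral quadratic constraints, {\em SIAM J. Optim.}, 26 (2016), 57--95.

\bibitem{LST} M. Li, D. Sun and K.-C. Toh, A convergent $3$-block semi-proximal ADMM for convex minimization problems with one strongly convex block, arXiv:1410.7933, 2014.

\bibitem{Nan25} T. Nan, S. Das Gupta, G. Iyengar and C. Kroer, On the $O(1/T)$ convergence of alternating gradient descent-ascent in bilinear games, arXiv:2510.03855, 2025.

\bibitem{Nan26} T. Nan, G. Iyengar, C. Kroer and S. Das Gupta, AltGDA achieves global $O(1/T)$ ergodic convergence in matrix games, arXiv:2609.32995, 2026.

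\bibitem{OX} Y. Ouyang and Y. Xu, Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems, {\em Math. Program.}, 185 (2021), 1--35.

\bibitem{ROF} L.~I. Rudin, S. Osher and E. Fatemi, Nonlinear total variation based noise removal algorithms, {\em Physica D}, 60 (1992), 259--268.

\bibitem{Upa} M. Upadhyaya, The Chambolle--Pock method converges weakly with $0<\theta\le1/2$ and $\tau\sigma\|L\|^2<4\theta(2-\theta)/(1-2\theta+9\theta^2-4\theta^3)$, arXiv:2604.06423, 2026.

\bibitem{WB} J.~C. Willems and R.~W. Brockett, Some new rearrangement inequalities having application in stability analysis, {\em IEEE Trans. Automat. Control}, 13 (1968), 539--549.

\bibitem{ZF} G. Zames and P.~L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, {\em SIAM J. Control}, 6 (1968), 89--108.

\bibitem{ZC} M. Zhu and T.~F. Chan, An efficient primal-dual hybrid gradient algorithm for total variation image restoration, UCLA CAM Report 08-34, 2008.

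\end{thebibliography}

\end{document}
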